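\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\I}{\mathbf 1}
\newcommand{\N}{\mathbf N}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\sA}{\mathcal A}
\newcommand{\sD}{\mathcal D}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\fS}{\mathfrak S}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{An integral finiteness theorem for algebraic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that the rational Chow motive of a smooth projective variety $X$ is finite-dimensional in the sense of Kimura, as it is for an abelian variety.
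Under products, and pullback and push forward along projections and diagonals, finitely many cycles on the powers of $X$ generate a subring $C_n$ of the integral Chow ring of each $X^n$.
O'Sullivan proved that $C_n$ has finite rank.
We show that there is a single integer $N>0$ for which every $NC_n$ is a finitely generated abelian group, and that $N=1$ will do for projective homogeneous varieties.
With rational coefficients, we replace Kimura's condition in O'Sullivan's theorem by one which is necessary and sufficient, and we bound the nilpotence index linearly in $n$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a non-empty smooth projective variety over an arbitrary field $F$.
A finite collection of cycles on the powers of $X$ is defined over a finitely generated subfield, and over such a field the Chow groups are expected, by a form of Bass's conjecture, to be finitely generated.
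The same should then hold for the groups of cycles that can be built from the given ones by the usual operations.
O'Sullivan \cite{OS} proved that for a large class of varieties these groups have finite rank.
We show that for the same class they are finitely generated, apart from torsion killed by a single integer.

To state this precisely, fix an adequate equivalence relation $\sim$ on cycles with integer coefficients, at least as fine as numerical equivalence, and write $A(Y)=CH(Y)/{\sim}$.
Call a morphism $X^l\to X^m$ \emph{tautological} if it is induced by a map $[1,m]\to[1,l]$.
A \emph{system} with coefficients in a ring $k\subset\Q$ is a family $C$ of $k$-subalgebras $C_n$ of $A(X^n)_k$, for $n\ge0$, which is stable under pullback and push forward along tautological morphisms.
It is \emph{finitely generated} if it is the smallest system containing some finite set of cycles.
We give the $C_n$ the smallest descending filtrations by ideals $(C_n)^j$ such that $(C_n)^0=C_n$, the ideal $(C_n)^1$ consists of the numerically trivial cycles, $(C_n)^i.(C_n)^j\subset(C_n)^{i+j}$, and tautological pullback and push forward respect the filtrations.

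As in \cite{OS}, we call $X$ a \emph{Kimura variety for $\sim$} if its ungraded $\Q$-linear motive modulo $\sim$ can be written $L_0\oplus L_1$, where an exterior power of $L_0$ and a symmetric power of $L_1$ vanish.
Examples are curves, abelian varieties, and varieties dominated by their products \cite{Kim}.
The main theorem of \cite{OS} says that for such an $X$ and a finitely generated system with coefficients in $\Q$, each $C_n$ is finite-dimensional and $(C_n)^j=0$ for $j$ large.
Our main result strengthens both assertions.

\begin{thm}\label{t:int}
Let $X$ be a Kimura variety for $\sim$, and $C$ be a finitely generated system with coefficients in $\Z$.
Then there are integers $N>0$ and $c>0$ such that the following hold for every $n$.
\begin{enumerate}
\item\label{i:fg} The abelian group $NC_n$ is finitely generated.
\item\label{i:lin} The ideal $(C_n)^j$ is torsion for $j>c(n+1)$.
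\end{enumerate}
\end{thm}

Thus $C_n$ is the direct sum of a free abelian group of finite rank and a group of finite exponent.
Finiteness of the rank alone would allow subgroups such as $\Z[1/2]$ or $\Q/\Z$.
It also follows that a subquotient of $C_n$ is finitely generated as soon as its $N$-torsion is finite.
For example, if $F$ is algebraically closed of characteristic $0$ and $\sim$ is rational equivalence, then the cycles in $C_n$ of codimension at most $2$, and those of dimension $0$, form finitely generated groups, by \cite{MS} and \cite{Roi}.

We do not prove that $N$ can always be taken to be $1$.
Kimura's condition says nothing about torsion, and an example in Section~\ref{s:rem} shows that some geometric information is needed to remove $N$.
The next result gives a sufficient condition.

\begin{thm}\label{t:one}
Let $X$ be an equidimensional Kimura variety for $\sim$.
Suppose that for every $n$, each torsion self-correspondence of degree $0$ in $A(X^n\times_FX^n)$ is nilpotent.
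Then in every finitely generated system with coefficients in $\Z$, all the groups $C_n$ are finitely generated.
This is so in particular when $\sim$ is rational equivalence and $X$ is projective homogeneous under a semisimple group.
\end{thm}

The full Chow groups of projective homogeneous varieties need not be finitely generated, even for quadrics \cite{KM}.

With rational coefficients we can say exactly when the conclusion of O'Sullivan's theorem holds.
Recall that a motive is \emph{Schur-finite} if it is killed by some Schur functor.

\begin{thm}\label{t:rat}
Let $X$ be any smooth projective variety, and take coefficients in $\Q$.
\begin{enumerate}
\item\label{i:schur}
Suppose that the motive of $X$ is Schur-finite, and let $C$ be a finitely generated system.
Then all the $C_n$ are finite-dimensional if and only if for every $n$ each element of $C_{2n}$, regarded as a self-correspondence of $X^n$, is algebraic over $\Q$.
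\item\label{i:nil}
Suppose that for every $n$, each numerically trivial self-correspondence in $A(X^n\times_FX^n)_\Q$ is nilpotent.
Then for every finitely generated system $C$, the $C_n$ are finite-dimensional, and there is a $c$ such that $(C_n)^j=0$ whenever $j>c(n+1)$.
\end{enumerate}
\end{thm}

The hypothesis of \ref{i:nil} is necessary, because the $j$th power of a correspondence in $(C_{2n})^1$ lies in $(C_{2n})^j$.
It holds for Kimura varieties (\cite{Kim}, Proposition~7.5; \cite{AK}, Proposition~9.1.14).
Conversely it implies Kimura's condition if the sign conjecture is granted (\cite{Jan07}, Corollary~3.9; see also \cite{DM}).
We do not use that conjecture.
On the way we remove Kimura's condition from the second theorem of \cite{OS} altogether (Proposition~\ref{p:num}).

The proof in \cite{OS} rests on the semisimplicity of the representations of a reductive group over $\Q$, which is not available over $\Z$.
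We argue instead with diagrams.
A cycle in $C_n$ is a linear combination of contractions of the generators, each described by a graph with $n$ free ends.
Theorem~\ref{t:thin}, which is the heart of the paper, says that modulo the vanishing of an antisymmetriser, a graph with many vertices is an \emph{integral} linear combination of graphs containing a long chain of bounded width.
Such a chain is a long product in a finitely generated ring of correspondences, and it can be shortened by Shirshov's theorem on rings with a polynomial identity.
Only finitely many shortening rules are needed, whatever the value of $n$, and this is why one $N$ suffices.

Several ingredients come from elsewhere.
The spanning set of Section~\ref{s:inv} is modelled on the rational tableaux of Stembridge \cite{Ste} and the light ladders of Elias \cite{Eli}.
The use of uniformly recurrent words in Section~\ref{s:thin} follows the approach to Shirshov's theorem in \cite{BBL}.
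At small primes we use the principle, due to Kemer \cite{Kem} for rings and to Coulembier, Etingof, Ostrik and Kleshchev \cite{CEO} for tensor categories, that in characteristic $p$ any identity implies an alternating one.

\section{Diagrams}\label{s:diag}

Let $k$ be a commutative ring.
A $k$-tensor category will mean a pseudo-abelian $k$-linear symmetric monoidal category with bilinear tensor product.
Let $L$ be an object of such a category, with a chosen dual $L^\vee$, and suppose that the rank of $L$ lies in the image of $k\to\End(\I)$.

A \emph{signed set} is a finite set $S$ whose elements, called \emph{legs}, are each positive or negative.
Write $-S$ for $S$ with the signs reversed, and $L^S$ for the tensor product with a factor $L$ for each positive leg and a factor $L^\vee$ for each negative leg.
A \emph{tensor} with legs $S$ is a morphism $\I\to L^S$.
By duality, a morphism $L^S\to L^{S'}$ is the same as a tensor with legs $-S\sqcup S'$.
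A \emph{wiring} of a signed set is a partition of it into pairs, called \emph{wires}, each consisting of a positive and a negative leg.

Let $Z$ be a finite set of tensors.
A \emph{diagram} with boundary $S$ consists of a finite set of vertices, a label $z_v\in Z$ for each vertex $v$, and a wiring $\sigma$ of the disjoint union of $-S$ and the sets of legs of the $z_v$.
The legs in $-S$ are called \emph{external}.
The \emph{value} $[\sigma]:\I\to L^S$ of the diagram is obtained by tensoring the $z_v$ with the unit $\I\to L^{-S}\otimes L^S$ and contracting along every wire.
If there are $j$ wires, then numbering the positive and the negative legs identifies the wirings with $\fS_j$.
The linear extension of $\sigma\mapsto[\sigma]$ kills every element of $k[\fS_j]$ which acts as $0$ on $L^{\otimes j}$.

Write $D(S)$ for the $k$-module spanned by the values of the diagrams with boundary $S$, and $D_m(S)$ for the finitely generated submodule spanned by those with at most $m$ vertices.
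The $D(S)$ are stable under tensor product and contraction, because a closed loop contributes only the rank of $L$.
They therefore form the smallest $k$-linear symmetric monoidal subcategory with objects the $L^S$ which contains $Z$ and the unit and counit of the duality.

For $k\subset\Q$, denote by $\sM_k$ the $k$-tensor category of ungraded motives modulo $\sim$, in which
\[
\Hom(h(Y),h(Y'))=A(Y\times_FY')_k .
\]
The object $L=h(X)$ is its own dual, and a tensor with $n$ legs is a cycle on $X^n$.
Let $C$ be the system generated by a finite set of cycles.
Take for $Z$ these cycles together with the classes of the small diagonals in $X$, $X^2$ and $X^3$, all with every choice of signs.
Then
\begin{equation}\label{e:DC}
D(S)=C_{|S|}.
\end{equation}
Indeed the diagonals lie in $C$, and tensor products and contractions are formed from products and tautological pullbacks and push forwards.
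Conversely, tautological pullback and push forward are built from the symmetries, the unit and multiplication of $h(X)$, and their transposes, and these are given by the small diagonals.
The product of two cycles is a tautological pullback of their tensor product.

\section{Invariant tensors}\label{s:inv}

Fix $d\ge1$, and let $E=\Z^d$, with basis $e_1,\dots,e_d$.
In this section and the next we also allow \emph{idle} legs, which take no part in wirings.
Thus a leg $s$ has a sign $\epsilon_s$ equal to $1$, $-1$ or $0$, and we attach to it respectively $E$, $E^\vee$ or $\Z$.
Given a finite set of legs, the tensor product of these modules has a basis indexed by the \emph{words} $w=(w_s)$, where $w_s\in\Z^d$ has the form $\epsilon_se_i$.
For a subset $S$ of the legs we put $w(S)=\sum_{s\in S}w_s$.

For a wiring $\sigma$, let $x_\sigma$ be the sum of the words with $w_s+w_{s'}=0$ for every wire $\{s,s'\}$.
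It is invariant under $GL_d$.
Write $I$ for the abelian group spanned by the $x_\sigma$.
By an \emph{alternating sum} we mean the sum with signs of the $(d+1)!$ wirings obtained from a given one by permuting the positive ends of $d+1$ chosen wires.

\begin{lem}[\cite{DCP}]\label{l:sft}
The linear relations between the $x_\sigma$ are spanned over $\Z$ by the alternating sums.
\end{lem}

\begin{proof}
Identify the wirings with $\fS_j$.
Modulo alternating sums, a permutation with a decreasing subsequence of length $d+1$ is an integral combination of lexicographically smaller ones.
By the Robinson--Schensted correspondence, the number of remaining permutations is the sum of the squares of the degrees of the irreducible representations of $\fS_j$ whose diagrams have at most $d$ rows.
By Schur--Weyl duality this is the rank of $I$.
\end{proof}

For $1\le j\le d$ put
\[
\varpi_j=e_1+\dots+e_j,\qquad \varpi_{-j}=-(e_{d-j+1}+\dots+e_d).
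\]
For $\lambda\in\Z^d$, let $P_j(\lambda)\ge0$ be the greatest sum of at most $j$ of its coordinates.
Choose positive real numbers $\theta_{\pm1},\dots,\theta_{\pm d}$ which are linearly independent over $\Q$, and put
\[
\|\lambda\|=\sum_{j=1}^d\bigl(\theta_jP_j(\lambda)+\theta_{-j}P_j(-\lambda)\bigr),
\qquad \omega_h=\|\varpi_h\|,\qquad \omega=\max_h\omega_h .
\]
Here $h$ runs over $\pm1,\dots,\pm d$.
The function $\|\cdot\|$ is subadditive and invariant under $\fS_d$, though not under change of sign.
We have $\omega_{\pm j}=\sum_i\min(i,j)\theta_{\pm i}$, and the matrix $(\min(i,j))$ is invertible.
Hence \emph{the $\omega_h$ are linearly independent over $\Q$}.

Suppose that $\lambda$ is dominant, i.e.\ $\lambda_1\ge\dots\ge\lambda_d$.
Write $n_{\pm j}(\lambda)$ for the number of columns of length $j$ in the Young diagram whose row lengths are the positive coordinates of $\pm\lambda$.
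Then
\begin{equation}\label{e:columns}
\lambda=\sum_hn_h(\lambda)\varpi_h,\qquad \|\lambda\|=\sum_hn_h(\lambda)\omega_h .
\end{equation}

Now order the legs as $1,\dots,l$, and write $w^s$ for $w([1,s])$.
A \emph{move} at a leg $s$ which is not idle is a pair $h\to h+\epsilon_s$ of integers in $[-d,d]$.
It is a \emph{departure} from $h$ and an \emph{arrival} at $h+\epsilon_s$.
The only move at an idle leg is $0\to0$.
Given a move at each leg and $h\ne0$, let $n_h(s)$ be the number of arrivals at $h$ less the number of departures from $h$ among the first $s$ moves.
The sequence of moves is a \emph{run} if $n_h(s)\ge0$ and $n_h(l)=0$ for all $s$ and all $h\ne0$.
The \emph{height} of a run at $s$ is
\[
f(s)=\sum_hn_h(s)\omega_h,
\]
and its \emph{area} is $\sum_sf(s)$.

A \emph{threading} $\tau$ of a run is a choice, for each $h\ne0$, of a bijection which sends each arrival at $h$ to a later departure from $h$.
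The resulting pairs of legs are the \emph{links of type $h$}.
A link starts at its earlier leg and ends at its later one.
Threadings can be built from left to right, with each departure linked to any arrival that is still waiting.
Conversely, a sequence of moves for which such bijections exist is a run.
The links arrange the legs that are not idle into chains, called \emph{threads}, each leading from $0$ back to $0$.

We attach to $\tau$ a tensor $x_\tau$.
Put $\Lambda_h=\bigwedge^{|h|}E$.
For $h\ne0$, index the standard basis of $\Lambda_h$ by the orbit $\fS_d\varpi_h$ in the evident way.
If the move at $s$ is $h\to h'$ and $w_s=\epsilon_se_i\ne0$, consider the map $\Lambda_h\to\Lambda_{h'}$ given by exterior product with $e_i$ if $|h'|>|h|$, and by interior product with the $i$th coordinate if $|h'|<|h|$.
It sends the basis vector with index $\mu$ to plus or minus that with index $\mu+w_s$ if there is one, and to $0$ otherwise.
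The composite of these maps along a thread is an endomorphism of $\Lambda_0=\Z$.
The coefficient of $w$ in $x_\tau$ is by definition the product of these integers over all threads.

\begin{lem}\label{l:cut}
Let $\tau$ be a threading.
\begin{enumerate}
\item\label{i:wick}
The tensor $x_\tau$ is an integral combination of tensors $x_\sigma$ such that, for every set $S$ of legs, the number of wires of $\sigma$ with just one end in $S$ is at most $d$ times the number of links with just one end in $S$.
In particular $x_\tau\in I$.
\item\label{i:norm}
If $w$ occurs in $x_\tau$, then for every set $S$ of legs
\[
\|w(S)\|\le\sum_{\mathrm{out}}\omega_h+\sum_{\mathrm{in}}\omega_{-h}.
\]
The first sum is over the links which start in $S$ and end outside it, the second is over those which start outside $S$ and end in it, and $h$ is the type of the link.
In particular $\|w^s\|\le f(s)$.
\end{enumerate}
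\end{lem}

\begin{proof}
\ref{i:wick}
Expand the interior products by the Leibniz rule.
This writes $x_\tau$ as a signed sum of tensors $x_\sigma$ in which each wire joins two legs of one thread, and exactly $|h|$ wires of a thread pass over each of its links of type $h$.
A wire with just one end in $S$ passes over a link of its thread with just one end in $S$.

\ref{i:norm}
Attach to each link the sum $\mu$ of the $w_s$ over the part of its thread which precedes it.
Since $w$ occurs in $x_\tau$, we have $\mu\in\fS_d\varpi_h$ and $-\mu\in\fS_d\varpi_{-h}$.
Further $w(S)=\sum_{\mathrm{out}}\mu-\sum_{\mathrm{in}}\mu$.
Now use subadditivity.
\end{proof}

\begin{lem}\label{l:span}
\begin{enumerate}
\item\label{i:span}
Let $x\in I$, and suppose that $\|w^s\|\le b_s$ for all $s$ and all $w$ occurring in $x$.
Then $x$ is an integral combination of tensors of threadings of runs with $f(s)\le b_s$ for all $s$.
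\item\label{i:rethread}
If $\tau$ and $\tau'$ are threadings of the same run, then for a suitable sign $x_\tau\pm x_{\tau'}$ is an integral combination of tensors of threadings of runs of strictly smaller area.
\end{enumerate}
\end{lem}

\begin{proof}
Order $\Z^d$ lexicographically.
Order the words with $w^l=0$ by comparing $w^s$ at the last $s$ where they differ.
The greatest word occurring in a non-zero element of $I$ will be called its leading word.
Since $\varpi_h$ is the greatest element of its orbit, the leading word of $x_\tau$ is given by
\begin{equation}\label{e:lead}
w^s=\sum_hn_h(s)\varpi_h,
\end{equation}
and its coefficient is $\pm1$.
This word depends only on the run.

Let $w$ be the leading word of any $x\ne0$ in $I$.
We show that each $w^s$ is dominant.
Let $y_s$ be the coefficient of $(w_{s+1},\dots,w_l)$ in $x$.
It is a non-zero tensor of weight $w^s$ on the first $s$ legs.
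The strictly upper triangular matrices in $\mathfrak{gl}_d$ kill $y_l=x$.
If they kill $y_s$ then they kill $y_{s-1}$, because they raise weights and $w_s$ is the least weight occurring in the last factor of $y_s$.
Hence each $y_s$ is a highest weight vector, and $w^s$ is dominant.

If $\lambda$ and $\lambda+e_i$ are dominant, then the $n_h(\lambda+e_i)$ are obtained from the $n_h(\lambda)$ by one move, namely $i-1\to i$ if $\lambda_i\ge0$ and $i-d-1\to i-d$ if $\lambda_i<0$.
There is thus a run with $n_h(s)=n_h(w^s)$.
By \eqref{e:columns} and \eqref{e:lead} its heights are the $\|w^s\|$, and the tensor of any of its threadings has leading word $w$.
Subtracting an integral multiple of this tensor from $x$ lowers the leading word, and by Lemma~\ref{l:cut}~\ref{i:norm} preserves the bounds $b_s$.
Induction now gives \ref{i:span}.

For \ref{i:rethread}, choose the sign so that the leading words cancel, and apply this procedure with $b_s$ the height of the given run.
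The runs obtained have heights at most $b_s$.
They have smaller leading words, and hence different numbers $n_h(s)$.
By the independence of the $\omega_h$, each has height less than $b_s$ for some $s$.
\end{proof}

\section{Thin wirings}\label{s:thin}

Suppose now that the legs are distributed among a number of vertices, except for some external ones.
A wiring will be called \emph{$(R,K)$-thin} if there are distinct vertices $v_1,\dots,v_K$ such that, for each $j\le K$, at most $R$ wires have just one end among the legs of $v_1,\dots,v_j$.

\begin{thm}\label{t:thin}
Let $d$ and $r$ be positive integers, and let a positive integer $K(R)$ be given for each $R\in\N$.
Then there are integers $R_0$ and $c$ with the following property.
If there are $m$ vertices with at most $r$ legs each and $n$ external legs, and if $m>c(n+1)$, then $I$ is spanned over $\Z$ by the $x_\sigma$ for which $\sigma$ is $(R,K(R))$-thin for some $R\le R_0$.
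\end{thm}

The proof takes up the rest of this section.
Add idle legs so that each vertex has exactly $r$ legs.
Fix an order on the legs of each vertex and on the external legs.
An ordering of the vertices then orders all the legs, with the external ones last.
The group $I$ does not depend on the ordering, but the notion of a run does.

Write $J_i$ for the span of the $x_\sigma$ with $\sigma$ $(R,K(R))$-thin for some $R\le i$.
Suppose that $J_i\ne I$.
By Lemma~\ref{l:span}~\ref{i:span}, there is a run with a threading whose tensor lies outside $J_i$.
Among all such runs, \emph{for all orderings of the vertices}, take those of least area.
Among these take one whose sequence of moves is lexicographically least, for some fixed order on the set of moves.
We call such a run \emph{$i$-minimal}.
By Lemma~\ref{l:span}~\ref{i:rethread},
\begin{equation}\label{e:min}
x_\tau\notin J_i\quad\text{for every threading $\tau$ of an $i$-minimal run.}
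\end{equation}

The $r$ moves at a vertex form its \emph{letter}.
There are finitely many possible letters.
For $0\le t\le m$ put $g(t)=f(rt)$ and $\nu_h(t)=n_h(rt)$.
We first show that $g$ is nearly convex.

\begin{lem}\label{l:convex}
Consider an $i$-minimal run, and let $1\le u\le t\le m-u$.
Suppose that for each $h$, either $\nu_h(t)\le R$ or $\nu_h(t-u)\ge2ru$.
Then
\[
2g(t)\le g(t-u)+g(t+u)+8dR\omega .
\]
\end{lem}

\begin{proof}
Let $U$ be the set of legs of the vertices $t-u+1,\dots,t$, and $U'$ that of the vertices $t+1,\dots,t+u$.
Choose a threading $\tau$ in which, for each $h$ with $\nu_h(t-u)\ge2ru$, every departure from $h$ in $U\cup U'$ is linked to an arrival before $U$.
Then at most $2dR$ links go from $U$ to $U'$.

Reorder the vertices by exchanging $U$ and $U'$, and let $S$ be an initial segment of the new order on the legs.
Every link of $\tau$ which starts outside $S$ and ends in $S$ goes from $U$ to $U'$.
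In the notation of Lemma~\ref{l:cut}~\ref{i:norm} we have
\[
\sum_{\mathrm{out}}\omega_h-\sum_{\mathrm{in}}\omega_h=\sum_{s\in S}\bigl(f(s)-f(s-1)\bigr).
\]
Thus if $w$ occurs in $x_\tau$ and $s$ is the last leg of $S$ in the new order, then $\|w(S)\|$ is at most
\[
\begin{cases}
f(s)+g(t-u)-g(t)+4dR\omega&\text{if $s\in U'$,}\\
f(s)+g(t+u)-g(t)+4dR\omega&\text{if $s\in U$,}\\
f(s)&\text{otherwise.}
\end{cases}
\]
If the required inequality failed, the sum of these bounds would be less than the area of the given run.
Lemma~\ref{l:span}~\ref{i:span}, applied to the new ordering, would then show that $x_\tau\in J_i$, contrary to \eqref{e:min}.
\end{proof}

We say that a run has an \emph{$i$-peak} at $t$ if $i\le t\le m-i$ and $g(t')\le g(t)$ whenever $|t'-t|\le i$.

\begin{lem}\label{l:peak}
There is an $i\ge1$, depending only on $d$, $r$ and the function $K$, such that no $i$-minimal run has an $i$-peak.
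\end{lem}

\begin{proof}
Suppose that for every $i$ there is an $i$-minimal run, on some set of vertices and legs, with an $i$-peak at $t_i$.

\emph{Step 1: passage to the limit.}
Record at each $t$ the letter of the vertex $t+1$ and the numbers $\nu_h(t)$.
This gives a finite sequence in the compact space
\[
\Sigma=\{\text{letters}\}\times(\N\cup\{\infty\})^{2d}.
\]
Translate $t_i$ to $0$.
A subsequence of these sequences converges to a point $\xi$ of $\Sigma^{\Z}$.
The letters of any point of $\Sigma^\Z$ determine a height function $g$ on $\Z$ with $g(0)=0$.
For $\xi$ we have $g\le0$.
Let $R$ bound those $\nu_h(0)$ of $\xi$ which are finite.
For fixed $u$, Lemma~\ref{l:convex} applies at $t_i$ for all large $i$ in the subsequence, and gives $g(-u)+g(u)\ge-8dR\omega$.
Hence the height function of $\xi$ is bounded.

Let $\Omega$ be a minimal non-empty closed translation-invariant subset of the closure of the orbit of $\xi$, and let $\eta\in\Omega$.
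The height function of $\eta$ is also bounded.
For each $h$, the condition $\nu_h(0)=\infty$ defines a closed invariant subset of $\Omega$.
Thus either $\nu_h$ is identically $\infty$ on $\Omega$, and we call $h$ \emph{deep}, or it is finite and hence by compactness bounded on $\Omega$, and we call $h$ \emph{shallow}.
It follows that $\eta$ takes finitely many values.
By minimality of $\Omega$, every finite block of $\eta$ recurs in $\eta$ with bounded gaps.
Further, every finite block of $\eta$ can be \emph{realised} in an $i$-minimal run with $i$ arbitrarily large, in the sense that the letters and the shallow $\nu_h$ agree and the deep $\nu_h$ are as large as we please.

\emph{Step 2: $\eta$ is periodic.}
Let $R_1$ bound the shallow $\nu_h$, and put $M=2^{4d^2R_1}+1$.
We claim that $\eta$ does not have $M$ distinct blocks of the same length which all begin with the same shallow $\nu_h$ and all end with the same shallow $\nu_h$.

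Suppose that it does.
These blocks then have distinct sequences of moves.
Number them so that their increments of height satisfy $\Delta_1\ge\dots\ge\Delta_M$, and so that blocks with equal increments are in strictly decreasing lexicographic order.
By recurrence, some block $W$ of $\eta$ contains disjoint copies of them in this order.
Realise $W$ in an $i$-minimal run in which the deep $\nu_h$ at the start of $W$ exceed the number of legs in $W$.
Choose a threading $\tau$ in which every departure from a deep $h$ in $W$ is linked to an arrival before $W$.
Then no deep link has both ends in $W$.

At the start and at the end of each of the $M$ blocks, cut the shallow links that are in progress, and number those of each type.
Let $B$ and $B'$ be the tensor products of the $\Lambda_h$ over the links cut at the start and at the end of a block.
They are the same for all $M$ blocks, and have rank at most $(2^d)^{2dR_1}$.
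The exterior and interior products at the legs of the $j$th block define an element
\[
T_j\in\Hom(B,B')\otimes Y_j,
\]
where $Y_j$ is the tensor product of the modules attached to the legs of the block and of a factor $\Lambda_h$ or $\Lambda_h^\vee$ for each deep link with an end in the block.

For $\pi\in\fS_M$, put the vertices of block $\pi(j)$ in the place of those of block $j$, keeping their moves and their deep links, and rejoin the shallow links according to the numbering.
Every link still ends after it starts.
We thus obtain a threading $\tau_\pi$ of a run for the new ordering.
Its tensor is obtained from $T_1\otimes\dots\otimes T_M$ by permuting the $M$ factors $\Hom(B,B')$ according to $\pi$, leaving the $Y_j$ in place, and then applying a linear map which does not depend on $\pi$.
Since $\Hom(B,B')$ has rank less than $M$, it follows that
\begin{equation}\label{e:capelli}
\sum_{\pi\in\fS_M}\sgn(\pi)\,x_{\tau_\pi}=0 .
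\end{equation}

Let $s_1<\dots<s_M$ be the positions of the first legs of the blocks.
The area of the run of $\tau_\pi$ is a constant minus $\sum_js_j\Delta_{\pi(j)}$.
By the rearrangement inequality it is less than that of $\tau$, unless $\Delta_{\pi(j)}=\Delta_j$ for every $j$.
In that case the areas are equal, and if $\pi\ne1$ then the first block to be displaced is replaced by a lexicographically smaller one.
By minimality, $x_{\tau_\pi}$ thus lies in $J_i$ for every $\pi\ne1$.
Then \eqref{e:capelli} contradicts \eqref{e:min}, and the claim follows.

The number of distinct blocks of $\eta$ of a given length is therefore bounded independently of the length.
By the theorem of Morse and Hedlund \cite{MH}, $\eta$ is periodic, say with period $q$.

\emph{Step 3: a thin chain.}
Since the height function of $\eta$ is bounded, its increment over a period is $0$.
By the independence of the $\omega_h$, a period then contains equally many arrivals at and departures from each $h\ne0$, whether shallow or deep.
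Put $R_2=4d^2qr$.
Realise a block of $\eta$ of length $K(R_2)$ in an $i$-minimal run with $i\ge R_2$.
Between any two points of this block, each $n_h$ changes by at most $qr$.

Let $\tau$ be the threading in which each departure is linked to the latest arrival still waiting.
Let $S=[a+1,b]$ be an interval of legs in the block, and $n_h^{\min}$ be the minimum of $n_h$ on $[a,b]$.
Then $n_h(a)-n_h^{\min}$ links of type $h$ enter $S$, and $n_h(b)-n_h^{\min}$ leave it.
So at most $4dqr$ links have just one end in $S$.
By Lemma~\ref{l:cut}~\ref{i:wick}, $x_\tau$ is an integral combination of tensors of $(R_2,K(R_2))$-thin wirings.
This contradicts \eqref{e:min}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:thin}]
Take for $R_0$ the $i$ of Lemma~\ref{l:peak}.
Let $\delta$ be the least positive number of the form $\sum_ha_h\omega_h$ with integers $|a_h|\le ri$.
Suppose that $J_i\ne I$, and consider an $i$-minimal run.
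Whenever $i\le t\le m-i$, there is a $t'$ with $|t'-t|\le i$ and $g(t')\ge g(t)+\delta$.
Start at $\lfloor m/2\rfloor$ and repeat this step as long as possible.
After at least $(m-1)/(2i)-1$ steps we stop at a $t$ with $t<i$ or $t>m-i$.
At most $ri+n$ links are in progress there.
Hence
\[
\bigl((m-1)/(2i)-1\bigr)\delta\le g(t)\le(ri+n)\omega ,
\]
so that $m\le c(n+1)$ for a $c$ depending only on $d$, $r$ and $K$.
\end{proof}

\section{Objects satisfying an identity}\label{s:ident}

We return to the situation of Section~\ref{s:diag}, with $k$ a subring of $\Q$.
For a partition $\mu$, write $e_\mu$ for the corresponding central idempotent of $\Q[\fS_{|\mu|}]$.
Recall that $\mu$ is a \emph{$p$-core} if none of its hook lengths is divisible by the prime $p$.
By the hook length formula, $e_\mu$ then has coefficients in $\Z_{(p)}$.
We consider two conditions.
\begin{enumerate}
\item[(A)]
There is a decomposition $L=L_0\oplus L_1$ such that $\sum\sgn(\pi)\pi$ acts as $0$ on some $L_0^{\otimes l_0}$ and $\sum\pi$ acts as $0$ on some $L_1^{\otimes l_1}$.
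Further, each element of $Z$ factors through one of the tensor products of objects $L_i$ and $L_i^\vee$ into which its target decomposes.
\item[(B)]
The ring $k$ contains $\Z_{(p)}$, and $e_\mu$ acts as $0$ on $L^{\otimes|\mu|}$ for some $p$-core $\mu$.
\end{enumerate}
Every partition is contained in a $p$-core, namely $(a(p-1),\dots,2(p-1),p-1)$ for $a$ large.
Thus when $k=\Q$, a Schur-finite object satisfies (B) for every $p$.

The following lemma is a form of \cite{CEO}, Proposition~4.7.

\begin{lem}\label{l:core}
Let $\mu$ be a $p$-core.
Write $Q_j$ for the quotient of $\Z_{(p)}[\fS_j]$ by the ideal generated by $e_\mu$, this ideal being $0$ if $j<|\mu|$.
Then there is a $d$ such that, for every $j$, any set of wirings with $j$ wires which spans $I$ also spans $Q_j$.
Further, $Q_j$ is generated as a $\Z_{(p)}$-module by at most $d^{2j}$ elements.
\end{lem}

\begin{proof}
Choose a power $q\ge3$ of $p$ such that the square partition $\lambda$ of side $q-1$ contains $\mu$, and put $d+1=|\lambda|$.
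By a theorem of James (\cite{Jam}, Theorem~24.4), a Specht module $S^\lambda$ over $\F_p$ has a trivial submodule if for each $i$ the least power of $p$ exceeding $\lambda_{i+1}$ divides $\lambda_i+1$.
This holds for our $\lambda$.
Since $\lambda$ is self-conjugate, the sign representation is also a composition factor of $S^\lambda$ modulo $p$.

Let $P$ be the projective cover of the sign representation, regarded as a direct summand of $\Z_p[\fS_{d+1}]$.
By Brauer reciprocity, $S^\lambda$ occurs in $P\otimes\Q_p$.
By the branching rule $e_\mu P\ne0$, and hence $e_\mu(P/p)\ne0$.
The submodule of $P/p$ generated by $e_\mu(P/p)$ thus contains the simple socle of $P/p$, which is spanned by $\sum\sgn(\pi)\pi$.
So this element lies in the two-sided ideal of $\F_p[\fS_{d+1}]$ generated by $e_\mu$.
By Lemma~\ref{l:sft}, $Q_j/p$ is then a quotient of $I/p$.
Since $I$ is free of rank at most $d^{2j}$, both statements follow from Nakayama's lemma.
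\end{proof}

In case (A), a \emph{component projector} of $L^S$ will mean the projector onto one of the tensor products of objects $L_i$ and $L_i^\vee$ into which $L^S$ decomposes.
In case (B) it will mean the identity.

\begin{prop}\label{p:thin}
Suppose that \textup{(A)} or \textup{(B)} holds, and let positive integers $K(R)$ be given.
Then there are $R_0$ and $c$ with the following property.
For every component projector $e$ of $L^S$ and every diagram with boundary $S$, wiring $\sigma$ and more than $c(|S|+1)$ vertices, $e[\sigma]$ is a $k$-linear combination of the $e[\sigma']$, where $\sigma'$ is a wiring on the same labelled vertices which is $(R,K(R))$-thin for some $R\le R_0$.
\end{prop}

\begin{proof}
In case (B) this follows from Theorem~\ref{t:thin} and Lemma~\ref{l:core}.

In case (A), the labels and $e$ give each leg a colour $0$ or $1$, and $e[\sigma]=0$ unless every wire joins legs of the same colour.
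When every wire does so, let $\chi(\sigma)$ be the sign of the bijection from the positive to the negative legs of colour $1$, for fixed numberings of these legs.
Otherwise put $\chi(\sigma)=1$.
Take $d=l_0+l_1+1$.
In an alternating sum, the wirings which respect colours, if any, are obtained from one of them by permuting separately $a$ wires of colour $0$ and $b$ wires of colour $1$, where $a+b=d+1$.
Either $a\ge l_0$ or $b\ge l_1$.
Hence $\sigma\mapsto\chi(\sigma)e[\sigma]$ kills the alternating sums.
It factors through $I$ by Lemma~\ref{l:sft}, and Theorem~\ref{t:thin} applies.
\end{proof}

Put $L^{a,b}=L^{\otimes a}\otimes(L^\vee)^{\otimes b}$ and $B_R=\bigoplus_{a+b\le R}L^{a,b}$.
Call a morphism between two of these summands \emph{elementary} if it is obtained by tensoring with one element of $Z$, contracting some pairs of factors, and permuting the others.
There are finitely many elementary morphisms.
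Write $\sA_R$ for the $k$-subalgebra of $\End(B_R)$ that they generate.
A product of elementary morphisms will be called a \emph{monomial}.
A non-empty monomial either has square $0$ or is an endomorphism of one summand $L^{a,b}$.

Consider an $(R,K)$-thin diagram with $m$ vertices.
Adjoining the vertices $v_1,\dots,v_K$ one at a time shows that its value has the form
\begin{equation}\label{e:chain}
\varphi\circ y_K\circ\dots\circ y_1 ,
\end{equation}
where the $y_j$ are elementary morphisms in $\sA_R$, the source of $y_1$ is $\I$, and $\varphi$ is given by a diagram on the other $m-K$ vertices.
If $y_K\circ\dots\circ y_1$ is replaced by the corresponding matrix entry of a monomial of length $K'$, then \eqref{e:chain} becomes either $0$ or the value of a diagram with $m-K+K'$ vertices.

\begin{prop}\label{p:fin}
Suppose that \textup{(A)} or \textup{(B)} holds, and that each $\sA_R$ modulo torsion is a finitely generated $k$-module.
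Then there is an integer $N>0$ such that $ND(S)$ is a finitely generated $k$-module for every $S$.
If the $\sA_R$ themselves are finitely generated $k$-modules, we may take $N=1$.
\end{prop}

\begin{proof}
Choose $K(R)$ so that $\sA_R$ is spanned modulo torsion by the monomials of length less than $K(R)$.
Let $R_0$ and $c$ be as in Proposition~\ref{p:thin}.
For $R\le R_0$, write each monomial of length $K(R)$ as a linear combination of shorter ones plus a torsion element.
Only finitely many torsion elements arise, and we take an $N$ which kills them all.
Under the stronger hypothesis, we choose $K(R)$ so that no torsion elements are needed.

By Proposition~\ref{p:thin} and \eqref{e:chain}, for every component projector $e$ we have
\[
NeD_m(S)=NeD_{m-1}(S)\qquad\text{when $m>c(|S|+1)$.}
\]
Thus each $NeD(S)$ is finitely generated.
So is $ND(S)$, which is contained in their sum.
\end{proof}

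The hypothesis on $\sA_R$ will be checked using Shirshov's theorem (\cite{Row}, \S4.2).
It states that a finitely generated $k$-algebra is a finitely generated $k$-module, provided that it satisfies a multilinear polynomial identity with some coefficient $1$ and that every product of its generators is integral over $k$.
The identity is supplied by a counting argument like that of Regev \cite{Reg}.

\begin{lem}\label{l:PI}
Suppose that \textup{(B)} holds and that every monomial in $\sA_R$ is integral over $k$.
Then $\sA_R$ is a finitely generated $k$-module.
\end{lem}

\begin{proof}
Let $d$ be as in Lemma~\ref{l:core}.
Consider $y_1,\dots,y_M$ in $\End(B_R)$, each concentrated in one matrix entry, and consider one matrix entry of the products $y_{\pi(1)}\circ\dots\circ y_{\pi(M)}$ for $\pi\in\fS_M$.
There are at most $(R+1)^{4(M+1)}$ choices for the positions of these $M+1$ entries.
For each choice, the entry of the product either vanishes because sources and targets do not match, or is the value of a diagram with vertices the $y_i$.
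Its wiring depends only on $\pi$ and the positions, and its number $j\le R(M+1)$ of wires only on the positions.

Each $\pi$ thus defines an element of a direct sum of modules $Q_j$, one for each choice of positions.
This sum is generated by at most $((R+1)^4d^{2R})^{M+1}$ elements, which is fewer than $M!$ for $M$ large.
Since $\Z_{(p)}$ is a discrete valuation ring, one of our $M!$ elements is then a linear combination of the others.
This gives a multilinear identity for $\End(B_R)$ with a coefficient $1$, and Shirshov's theorem applies.
\end{proof}

\section{Proof of Theorems~\ref{t:int} and \ref{t:one}}\label{s:intproof}

Let $X$ be a Kimura variety for $\sim$, and $L=h(X)$.
In $\sM_\Q$, the object $L$ is Schur-finite, and every numerically trivial endomorphism of a tensor power of $L$ is nilpotent (\cite{Kim}, Proposition~7.5; \cite{AK}, Proposition~9.1.14).
Thus Theorem~\ref{t:int}~\ref{i:lin} follows from Theorem~\ref{t:rat}~\ref{i:nil}, which is proved independently in the next section.

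\begin{lem}\label{l:order}
For every subring $k$ of $\Q$ and finite set $Z$ of tensors in $\sM_k$, each $\sA_R$ modulo torsion is a finitely generated $k$-module.
\end{lem}

\begin{proof}
The cycles on a smooth projective variety modulo numerical equivalence form a finitely generated group (\cite{Kle}, Theorem~3.5).
Hence for each endomorphism $y$ of $L^{a,b}$ in $\sM_k$, some monic polynomial in $y$ over $k$ is numerically trivial.
A power of this polynomial in $y$ is torsion.
Every monomial is thus integral over $k$ modulo torsion.
By Lemma~\ref{l:PI} applied in $\sM_\Q$, the algebra $\sA_R\otimes\Q$ is finite-dimensional, and so satisfies a standard identity $\sum\sgn(\pi)y_{\pi(1)}\cdots y_{\pi(M)}=0$.
Shirshov's theorem now applies over $k$ to the image of $\sA_R$ in $\sA_R\otimes\Q$.
\end{proof}

To prove Theorem~\ref{t:int}~\ref{i:fg}, choose $Z$ as in \eqref{e:DC}.
There is an integer $N_0>0$ such that the decomposition $L=L_0\oplus L_1$, and the vanishing of the antisymmetriser and symmetriser in (A), hold already in $\sM_k$ for $k=\Z[1/N_0]$.
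Over this $k$, replace the elements of $Z$ by their images under the component projectors.
This can only enlarge the $D(S)$, and (A) now holds.
By Lemma~\ref{l:order} and Proposition~\ref{p:fin}, there is an $N'>0$ such that $N'C_n\otimes\Z[1/N_0]$ is a finitely generated $\Z[1/N_0]$-module for every $n$.

Next let $p$ be a prime dividing $N_0$, and take $k=\Z_{(p)}$ and the original $Z$.
There is a $p$-core $\mu$ such that $e_\mu$ acts as $0$ on $L^{\otimes|\mu|}$ in $\sM_\Q$.
Its action in $\sM_k$ is killed by some integer $a>0$, and so is the whole tensor ideal that this action generates.
In the pseudo-abelian hull of the quotient by that ideal, (B) holds, and the $\sA_R$ modulo torsion are unchanged.
Write $\overline D(S)$ for the image of $D(S)$ in the quotient.
By Lemma~\ref{l:order} and Proposition~\ref{p:fin}, there is a $b>0$ with every $b\overline D(S)$ finitely generated.
Multiplication by $a$ on $D(S)$ factors through $\overline D(S)$, so that $abD(S)$ is a quotient of $b\overline D(S)$.
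Thus with $N_p=ab$, the $\Z_{(p)}$-module $N_pC_n\otimes\Z_{(p)}$ is finitely generated for every $n$.

Let $N$ be the product of $N'$ and the $N_p$.
For given $n$, choose a finite subset of $NC_n$ which generates it after tensoring with $\Z[1/N_0]$ and after tensoring with each $\Z_{(p)}$ for $p$ dividing $N_0$.
The quotient of $NC_n$ by the subgroup so generated has zero localisation at every prime, and hence is $0$.
This proves Theorem~\ref{t:int}.

Suppose now that the hypotheses of Theorem~\ref{t:one} hold.
After enlarging $C$, we may suppose that the elements of $Z$ are homogeneous cycles.
Let $p$ be any prime, and $k=\Z_{(p)}$.
Torsion endomorphisms of degree $0$ of the $L^{\otimes n}$ in $\sM_k$ are nilpotent.
The idempotent $e_\mu$ above therefore acts as $0$ in $\sM_k$ itself, and (B) holds.
A monomial which is an endomorphism of $L^{a,b}$ is a homogeneous correspondence.
If its degree is not $0$, it is nilpotent for reasons of dimension.
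If its degree is $0$, then as in Lemma~\ref{l:order} some monic polynomial in it is torsion, and hence nilpotent.
So all monomials are integral over $k$.
By Lemma~\ref{l:PI} and Proposition~\ref{p:fin}, each $C_n\otimes\Z_{(p)}$ is finitely generated over $\Z_{(p)}$.
By Theorem~\ref{t:int}, $C_n\otimes\Z[1/N]$ is finitely generated over $\Z[1/N]$.
It follows as above that $C_n$ is finitely generated.

Finally let $X$ be projective homogeneous under a semisimple group.
Then so is each $X^n$, and they all become cellular over a finite extension $F'$ of $F$.
An exterior power of the $\Q$-linear motive of $X$ vanishes over $F'$, and hence over $F$, so that $X$ is a Kimura variety.
A torsion self-correspondence of $X^n$ vanishes over $F'$, where the Chow groups are free.
By the Rost nilpotence theorem of Chernousov, Gille and Merkurjev (\cite{CGM}, Theorem~8.2), a self-correspondence of degree $0$ of a projective homogeneous variety which vanishes over an extension field is nilpotent.
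This completes the proof of Theorem~\ref{t:one}.

\section{Proof of Theorem~\ref{t:rat}}\label{s:ratproof}

We now take $k=\Q$, and $X$ is arbitrary.
The condition in Theorem~\ref{t:rat}~\ref{i:schur} is necessary because $C_{2n}$ is closed under composition.
If it holds, then with $Z$ as in \eqref{e:DC} all monomials are algebraic, and (B) holds by Schur-finiteness.
Lemma~\ref{l:PI} and Proposition~\ref{p:fin} then show that the $C_n$ are finite-dimensional.
This proves \ref{i:schur}.

For \ref{i:nil} we need the following result, which for Kimura varieties is Theorem~1.2 of \cite{OS}.
We note first that some $e_\mu$ acts as $0$ on the $\ell$-adic cohomology of $X^{|\mu|}$, because the cohomology of $X$ is a finite-dimensional super vector space.
The action of this $e_\mu$ on $h(X)^{\otimes|\mu|}$ is thus numerically trivial.

\begin{prop}\label{p:num}
For every smooth projective variety $X$, the $\Q$-linear cycles on the $X^n$ modulo numerical equivalence form a finitely generated system.
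\end{prop}

\begin{proof}
We may extend the coefficients to $\overline\Q$.
The tensor category of ungraded numerical motives generated by $h(X)$ is semisimple abelian by Jannsen's theorem \cite{Jan92}, and its objects are Schur-finite.
By Deligne's theorem \cite{Del}, it is equivalent to the category $\Rep(G,\rho)$ of finite-dimensional representations of an affine supergroup $G$ on which a given point $\rho$ of $G$ acts by the parity.
Let $V$ correspond to $h(X)$.
Then $G$ is a closed subgroup of $H=GL(V)$.
We must find a finite set $Z$ of $G$-invariant tensors whose diagrams span all $G$-invariant tensors.

Call a finite direct sum of objects $V^S$ a tensor space.
The $H$-homomorphisms between tensor spaces are given by linear combinations of diagrams without vertices \cite{BR}.
Every object of $\Rep(H,\rho)$ is a subquotient of a tensor space.
Inducing from the even subgroup of $H$ gives a projective object $P$ of $\Rep(H,\rho)$ with a surjection $u:P\to\I$.
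In a rigid abelian tensor category projective objects are injective, so every projective object is a direct summand of a tensor space.
Any object $U$ is a quotient of the projective object $U\otimes P$, and hence of a tensor space.

Since representations of $G$ are semisimple, Hilbert's argument with the Reynolds operator shows that the superalgebra $O$ of functions on $H$ invariant under right translation by $G$ is finitely generated.
Under left translation $O$ is a union of objects of $\Rep(H,\rho)$, because $\rho\in G$.
Evaluation at the identity gives isomorphisms
\[
\Hom_H(U,O)\xrightarrow{\sim}\Hom_G(U,\I)
\]
compatible with products.
Choose a tensor space $T$ and an $H$-homomorphism $T\to O$ whose image generates $O$, and let $z:T\to\I$ correspond to it.
Choose also a $G$-homomorphism $y:\I\to P$ with $u\circ y=1$.
Embed $P$ as a direct summand of a tensor space, and take for $Z$ the components of $y$ and $z$.

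Let $x:V^S\to\I$ be a $G$-homomorphism.
Since $V^S\otimes P$ is projective, the $H$-homomorphism $V^S\otimes P\to O$ corresponding to $x\otimes u$ lifts to $\bigoplus_jT^{\otimes j}$.
Thus $x\otimes u$ is a finite sum $\sum_jz^{\otimes j}\circ\varphi_j$ with the $\varphi_j$ homomorphisms of $H$-modules.
It follows that $x=(x\otimes u)\circ(1\otimes y)$ is a linear combination of values of diagrams.
\end{proof}

Assume the hypothesis of Theorem~\ref{t:rat}~\ref{i:nil}.
A numerically trivial idempotent is then $0$, so that $L=h(X)$ is Schur-finite.
Every self-correspondence of $X^n$ is algebraic modulo numerical equivalence, and hence is algebraic.
By \ref{i:schur}, every finitely generated system $C$ has finite-dimensional $C_n$.
It remains to bound the filtration.
By Proposition~\ref{p:num} we may enlarge $C$ so that each $C_n$ maps onto the cycles on $X^n$ modulo numerical equivalence.

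Let $\sD$ be the pseudo-abelian hull of the category formed by the $D(S)$ of \eqref{e:DC}, and $\sN$ be its tensor ideal of numerically trivial morphisms.
The hom-spaces of $\sD$ are finite-dimensional.
By hypothesis $\sN$ is contained in the radical of $\sD$, and by Jannsen's theorem $\sD/\sN$ is semisimple, so that $\sN$ is the radical.
Andr\'e and Kahn prove that for a small $\Q$-tensor category with finite-dimensional hom-spaces and $\End(\I)=\Q$ whose radical is a tensor ideal, the projection to the quotient by the radical has a symmetric monoidal section (\cite{AK}, Introduction, Th\'eor\`eme~2).
Let $s$ be such a section for $\sD$.

From now on we evaluate diagrams using the duality between $L$ and $L^\vee$ which is the image under $s$ of that in $\sD/\sN$.
After adding the old unit and counit to $Z$, the diagrams still span all tensors in $\sD$.
The section $s$ and its monoidal structure give a complement to $\sN$ in each $\Hom_\sD(\I,L^S)$.
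These complements contain the units, and are stable under tensor product, permutation and contraction.
Replace each element of $Z$ by its two components, and call the component in $\sN$ \emph{marked}.

Let $\Phi^j(S)$ be the span of the values of the diagrams with at least $j$ marked vertices.
The value of a diagram lies in $\sN$ if some vertex is marked, and in the complement otherwise.
Hence $\Phi^1=\sN$.
The $\Phi^j$ are stable under composition with morphisms of $\sD$, and $\Phi^i\otimes\Phi^j\subset\Phi^{i+j}$.
Therefore $(C_n)^j\subset\Phi^j(S)$ when $S$ consists of $n$ positive legs.

The algebra $\sA_R$ is finite-dimensional.
Its ideal $\mathfrak a$ generated by the marked elementary morphisms lies in the radical of $\End_\sD(B_R)$, and so is nilpotent.
We may thus choose $K(R)$ so that for every $j\ge0$, the ideal $\mathfrak a^j$ is spanned by monomials of length less than $K(R)$ with at least $j$ marked factors.
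Let $c$ be as in Proposition~\ref{p:thin}.
By that proposition and \eqref{e:chain}, the value of a diagram with more than $c(n+1)$ vertices is a linear combination of values of diagrams with fewer vertices and at least as many marked ones.
Hence $\Phi^j(S)$ is spanned by diagrams with at least $j$ marked vertices and at most $c(n+1)$ vertices in all.
For $j>c(n+1)$ there are none.
This proves Theorem~\ref{t:rat}.

\section{Concluding remarks}\label{s:rem}

Bass's conjecture predicts that the $C_n$ are finitely generated for every $X$.
For Kimura varieties, Theorem~\ref{t:int} reduces this prediction to the finiteness of the groups $C_n/pC_n$ for the finitely many primes $p$ dividing $N$.
We have not proved that finiteness outside the cases of Theorem~\ref{t:one}, and in particular not for general abelian varieties.

It cannot be deduced from the formal properties of tensor categories used here.
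Let $L$ be the free module of rank $p$ over the ring $\Z\times\F_p[t]$, and let $Z$ consist of the endomorphism $z$ of $L$ given by multiplication by $(0,t)$.
The positive powers of $z$ have trace $0$, so that $\End(\I)=\Z$ in the category generated by $Z$.
The antisymmetriser acts as $0$ on $L^{\otimes(p+1)}$.
However the endomorphism ring of $L$ in this category is $\Z\oplus t\F_p[t]$.
Thus the factor $N$ in Proposition~\ref{p:fin} is in general unavoidable.

The constants $N$ and $c$ depend on the generators of the system as well as on $X$.
Since Lemma~\ref{l:peak} is proved by compactness, our argument gives no explicit values for them.

\end{document}
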